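\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\MD}{\mathbb M^{n\times n}_D}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\numberwithin{equation}{section}

\title[A short proof of the relaxation of the Hencky model]
{A short proof of the relaxation of the Hencky model in perfect plasticity}
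\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45 (74C05, 74G65)}
\keywords{Hencky plasticity, relaxation, bounded deformation, mixed boundary conditions.}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Mora's relaxation theorem for the Hencky model.
One construction covers both cases of that theorem, and extends it to every bounded
Lipschitz set and every open Dirichlet part of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

In small strain perfect plasticity, as developed by Suquet \cite{S} and put in
variational form in \cite{DMDSM}, the state of a body $\Omega\subset\R^n$ consists of a
displacement $u$, an elastic strain $e$, and a trace-free plastic strain $p$, with $e+p$
equal to the symmetric gradient $Eu$. Given a displacement $w$ on a part $\Gamma_0$ of
the boundary, the static problem, or Hencky model, is
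\begin{equation}\label{strong}
\inf\Big\{\int_\Omega Q(e)\,dx+\int_\Omega H(p)\,dx:\
Eu=e+p\text{ in }\Omega,\ \tr p=0,\ u=w\text{ on }\Gamma_0\Big\}.
\end{equation}
The elastic energy $Q$ is quadratic, while the dissipation $H$ is convex and grows
linearly. Minimising sequences may therefore concentrate, and one works instead with
\begin{equation}\label{weak}
\min\Big\{\int_\Omega Q(e)\,dx+\HH(p):\
Eu=e+p\text{ in }\Omega,\ \tr p=0,\ p=(w-u)\odot\nu\,\HH^{n-1}\text{ on }\Gamma_0\Big\},
\end{equation}
where $p$ is a measure on $\Omega\cup\Gamma_0$ and $\HH$ extends $\int H$ to measures.

For isotropic materials with the von Mises criterion, the equality of the two infima goes
back to Anzellotti and Giaquinta \cite{AG1,AG2} and to Temam \cite{T}. Mora
\cite[Theorem~4.3]{M} proved that \eqref{weak} is the relaxation of \eqref{strong} in two
cases: when $\partial\Omega$ is $C^{2,1}$ and $\Gamma_0$ is open in $\partial\Omega$, and
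when $\partial\Omega$ is Lipschitz and $\Gamma_0=\partial\Omega$. Nonconvex energies were
later treated, without boundary conditions, in \cite{JS,KR}. Here we give a simpler proof
of Mora's theorem, valid for Lipschitz $\partial\Omega$ and any open $\Gamma_0$
(Theorem~\ref{thm:relax}).

\medskip

The difficulty is to approximate a competitor for \eqref{weak} by competitors for
\eqref{strong}. Multiplying $u$ by a cut-off function $\varphi$ adds the term
$\nabla\varphi\odot u$ to the strain. This term need not be trace-free, so it cannot go
into $p$, and for $n>2$ it need not be square integrable, so it cannot go into $e$. The
same obstacle is one of the reasons why the recent work \cite{FG} is confined to scalar
displacements. In \cite{M} the divergence is repaired after mollification by means of
Bogovskii's theorem \cite{B}, which rests on singular integral estimates. The boundary
condition is then handled by two different constructions. The one for mixed conditions
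needs a lifting of tangential boundary data with square integrable divergence, and a
boundary layer computation in normal coordinates.

We use instead the particular form of the error. In each localised piece it equals
$\varrho_\e*g-g$, where $g=\nabla\varphi\cdot u$ and $\varrho_\e$ is the mollifier. By
the fundamental theorem of calculus in $\e$, this is the divergence of an explicit field,
and Taylor's formula shows that the field is of order $\sqrt\e$ in $W^{1,1}$
(Lemma~\ref{lem:corr}). If $\varrho$ is supported in a cone pointing into $\Omega$, both
the mollified piece and its corrector vanish outside $\Omega$. A locally finite partition
of unity on $\Omega\cup\Gamma_0$ then regularises the strain and restores the boundary
condition in the same step. The proof uses no lifting, no singular integrals, no Sobolev
embedding, and no continuity theorem for functionals of measures. Apart from textbook
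real analysis, we quote only the trace theorem in $BD$ and the lower semicontinuity of
$\HH$, both of which are also used in \cite{M}.

\medskip

Several ingredients are borrowed. The partition of unity scheme is that of Meyers and
Serrin \cite{MS}, used for plasticity in \cite{T,M}. From \cite{M} we take the inward
translation, the plan of correcting the divergence by a small Sobolev field, and the lower
bound. For off-centre mollifiers see \cite{BL}. The formula for the corrector is the
classical homotopy between a mollifier and the Dirac mass \cite{dR}. Its kernel is a
truncation of the conic kernel of Oh and Tataru \cite{OT}, a relative of Bogovskii's (see
also \cite{IMOT}). Its estimate combines Landau's interpolation inequality with an
identity familiar from the proof of Korn's inequality \cite{DL}. Our contribution is to
observe that this corrector can be estimated directly for $u\in BD$, and that it reduces
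the whole approximation to one mollification.

\section{Mathematical Preliminaries}\label{sec:prel}

Throughout, $n\geq2$ and $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary
and outer normal $\nu$. The set $\Gamma_0$ is any relatively open subset of
$\partial\Omega$, and $w\in W^{1,2}(\R^n;\R^n)$.
\medskip

\noindent{\bf Matrices.}
We write $\Mn$ for the symmetric $n\times n$ matrices, $\MD$ for the trace-free ones among
them, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. Thus $\tr(a\odot b)=a\cdot b$, and
$a\odot\nu=0$ only if $a=0$. We fix a positive definite quadratic form $Q$ on $\Mn$, and a
convex, positively one-homogeneous function $H$ on $\MD$ such that, for some $0<r\leq R$,
\begin{equation}\label{growth}
r|\xi|\leq H(\xi)\leq R|\xi|\qquad\text{for all }\xi\in\MD.
\end{equation}
In particular, $H$ is continuous and subadditive.
\medskip

\noindent{\bf Mollifiers.}
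For a scalar or vector function $\eta\in C^\infty_c(\R^n)$ and $t>0$ we set
$\eta_t(x):=t^{-n}\eta(x/t)$. A mollifier is a nonnegative $\varrho\in C^\infty_c(\R^n)$
with integral $1$. Its support need not contain the origin. For $f\in L^a(\R^n)$,
$1\leq a<\infty$, we still have $\varrho_t*f\to f$ in $L^a$ as $t\to0$.
\medskip

\noindent{\bf Convex functions of measures.}
Let $M_b(B;\MD)$ be the space of finite $\MD$-valued measures on a Borel set
$B\subset\R^n$. We extend such measures by zero to $\R^n$, and identify absolutely
continuous measures with their densities. Set
$$
\HH(\mu):=\int H\Big(\frac{d\mu}{d|\mu|}\Big)\,d|\mu|.
$$
If $B$ is open, $\HH$ is sequentially weakly$^*$ lower semicontinuous on $M_b(B;\MD)$
\cite[Theorem~2.38]{AFP}. For a mollifier $\varrho$, Jensen's inequality gives
$H((\varrho_t*\mu)(x))\leq\int\varrho_t(x-y)H\big(\frac{d\mu}{d|\mu|}(y)\big)\,d|\mu|(y)$,
and hence
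\begin{equation}\label{jensen}
\int_{\R^n}H(\varrho_t*\mu)\,dx\leq\HH(\mu).
\end{equation}

\noindent{\bf Functions with bounded deformation.}
The space $BD(\Omega)$ consists of those $u\in L^1(\Omega;\R^n)$ for which
$Eu:=\frac12(Du+Du^T)$ is a finite measure, and $LD(\Omega)$ of those for which
$Eu\in L^1$. By the trace theorem \cite{Ba,T}, each $u\in BD(\Omega)$ has a trace in
$L^1(\partial\Omega;\R^n)$, and its extension by zero $\chi_\Omega u$ belongs to
$BD(\R^n)$, with
\begin{equation}\label{trace}
E(\chi_\Omega u)=Eu\mres\Omega-u\odot\nu\,\HH^{n-1}\mres\partial\Omega.
\end{equation}

\noindent{\bf A covering of $\Omega\cup\Gamma_0$.}
For each $x\in\Omega\cup\Gamma_0$ we choose an open ball $B_x$ centred at $x$ and disjoint
from the closed set $\partial\Omega\setminus\Gamma_0$, and an open ball $C_x$, such that
\begin{equation}\label{cone}
(B_x\cap\overline\Omega)+tC_x\subset\Omega\qquad\text{for }0<t\leq1.
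\end{equation}
For $x\in\Omega$ this is clearly possible. Near $x\in\Gamma_0$, in suitable coordinates,
$\Omega=\{y_n>h(y')\}$ with $h$ an $L$-Lipschitz function. It suffices to take $B_x$
small, and $C_x$ close to the origin and contained in the cone $\{y_n>L|y'|\}$. We set
$U:=\bigcup_x B_x$, so that $U$ is open and $U\cap\overline\Omega=\Omega\cup\Gamma_0$.

\section{The Density Result}\label{sec:density}

The competitors for \eqref{weak} and \eqref{strong} are the following.

\begin{definition}
A triplet
$(u,e,p)\in BD(\Omega)\times L^2(\Omega;\Mn)\times M_b(\Omega\cup\Gamma_0;\MD)$ belongs to
$\mathcal A(w,\Gamma_0)$ if
$$
Eu=e+p\quad\text{in }\Omega,\qquad p=(w-u)\odot\nu\,\HH^{n-1}\quad\text{on }\Gamma_0.
$$
It belongs to $\mathcal A_{reg}(w,\Gamma_0)$ if, in addition, $p\in L^1(\Omega;\MD)$.
This amounts to requiring that $u\in LD(\Omega)$ and $u=w$ on $\Gamma_0$.
\end{definition}

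By \eqref{trace}, the two conditions defining $\mathcal A(w,\Gamma_0)$ are equivalent to
the single identity
\begin{equation}\label{single}
E\big(\chi_\Omega(u-w)\big)=\chi_\Omega(e-Ew)+p\qquad\text{in }\mathcal D'(U).
\end{equation}

\begin{theorem}\label{thm:density}
For every $(u,e,p)\in\mathcal A(w,\Gamma_0)$ and $\delta>0$ there is
$(\hat u,\hat e,\hat p)\in\mathcal A_{reg}(w,\Gamma_0)$ such that
$$
\|\hat u-u\|_{L^1}+\|\hat e-e\|_{L^2}\leq\delta,\qquad
\int_\Omega H(\hat p)\,dx\leq\HH(p)+R\delta.
$$
\end{theorem}

We first construct the corrector.

\begin{lemma}\label{lem:corr}
Let $\varrho$ be a mollifier and $\psi(x):=x\varrho(x)$. Let $u\in BD(\R^n)$,
$\varphi\in C^\infty_c(\R^n)$, and $g:=\nabla\varphi\cdot u$. For $0<\e\leq1$ the integral
$$
v:=\int_0^\e\psi_t*g\,dt
$$
converges absolutely in $W^{1,1}(\R^n;\R^n)$ and, with $C$ independent of $\e$,
$$
\|v\|_{W^{1,1}}\leq C\sqrt\e,\qquad \Div v=g-\varrho_\e*g.
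$$
\end{lemma}

\begin{proof}
Let $z\in BD(\R^n)$, $\eta\in C^\infty_c(\R^n)$, and $f:=\eta_t*z$ with $0<t\leq1$. Then
$\|f\|_{L^1}\leq C$ and $\|\partial_kEf\|_{L^1}=\|(\partial_k\eta_t)*Ez\|_{L^1}\leq C/t$,
with constants independent of $t$. The identity
$$
\partial_j^2f_l=2\,\partial_j(Ef)_{jl}-\partial_l(Ef)_{jj}\qquad\text{(no summation)}
$$
gives $\|\partial_j^2f\|_{L^1}\leq C/t$. By Taylor's formula in the direction $x_j$, with
step $h=\sqrt t$,
$$
\|\partial_jf\|_{L^1}\leq\frac2h\|f\|_{L^1}+\frac h2\|\partial_j^2f\|_{L^1}
\leq\frac C{\sqrt t}.
$$
Now $g$ is the sum over $l$ of the $l$-th components of the fields
$z=(\partial_l\varphi)u\in BD(\R^n)$. Taking for $\eta$ the components of $\psi$, we get
$\|\psi_t*g\|_{W^{1,1}}\leq C/\sqrt t$. Integration in $t$ proves the convergence and the
estimate.

Differentiating $t^{-n}\varrho(x/t)$ in $t$ shows that
$\partial_t\varrho_t=-\Div(\psi_t)$. Therefore
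$$
\Div\int_s^\e\psi_t*g\,dt=\varrho_s*g-\varrho_\e*g\qquad\text{for }0<s<\e,
$$
and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Subtracting $(w,Ew,0)$ reduces the statement to the case $w=0$. We extend $u$ and $e$ by
zero, so that $u\in BD(\R^n)$ and, by \eqref{single}, $Eu=e+p$ in $U$.

Let $(\varphi_i)_{i\geq1}$ be a smooth, nonnegative, locally finite partition of unity on
$U$, with each $\varphi_i$ compactly supported in some ball $B_{x_i}$. Let $\varrho^i$ be
a mollifier supported in $C_{x_i}$.
\medskip

\noindent{\it Step 1: the local pieces.}
For $\e_i\in(0,1]$, to be chosen below, write $S_i\mu:=\varrho^i_{\e_i}*\mu$. Let $v_i$ be
the field given by Lemma~\ref{lem:corr} for $\varrho^i$, $u$, $\varphi_i$, and $\e_i$.
Define
\begin{gather*}
u_i:=S_i(\varphi_iu)+v_i,\qquad e_i:=S_i(\varphi_ie),\qquad p_i:=S_i(\varphi_ip)+q_i,\\
\text{where}\quad q_i:=S_i(\nabla\varphi_i\odot u)-\nabla\varphi_i\odot u+Ev_i.
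\end{gather*}
Since $E(\varphi_iu)=\varphi_ie+\varphi_ip+\nabla\varphi_i\odot u$ in $\R^n$, we have
\begin{equation}\label{piece}
Eu_i=e_i+p_i+\nabla\varphi_i\odot u\qquad\text{in }\R^n.
\end{equation}
The formula for $\Div v_i$ says precisely that $\tr q_i=0$, so $p_i\in L^1(\R^n;\MD)$.
Every convolution above, including those in the integral defining $v_i$, pairs a function
or measure supported in $B_{x_i}\cap\overline\Omega$ with a kernel supported in
$tC_{x_i}$, for some $0<t\leq1$. By \eqref{cone}, $u_i$, $e_i$, and $p_i$ vanish a.e.\
outside $\Omega$.

As $\e_i\to0$, the mollifications of $\varphi_iu$ and $\nabla\varphi_i\odot u$ converge in
$L^1$, that of $\varphi_ie$ converges in $L^2$, and $v_i\to0$ in $W^{1,1}$. We can thus fix
$\e_i$ so that
\begin{equation}\label{choice}
\|u_i-\varphi_iu\|_{L^1}+\|e_i-\varphi_ie\|_{L^2}+\|q_i\|_{L^1}\leq2^{-i}\delta.
\end{equation}

\noindent{\it Step 2: summation.}
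By dominated convergence, $\sum_i\varphi_iu=u$ in $L^1$ and $\sum_i\varphi_ie=e$ in $L^2$.
By \eqref{choice}, the series $\hat u:=\sum_iu_i$ and $\hat e:=\sum_ie_i$ converge in $L^1$
and $L^2$ respectively, and $\|\hat u-u\|_{L^1}+\|\hat e-e\|_{L^2}\leq\delta$. By
\eqref{growth}, \eqref{jensen}, and \eqref{choice},
$$
\sum_i\int_\Omega H(p_i)\,dx\leq\sum_i\big(\HH(\varphi_ip)+R\|q_i\|_{L^1}\big)
\leq\HH(p)+R\delta.
$$
Hence $\hat p:=\sum_ip_i$ converges absolutely in $L^1(\Omega;\MD)$, and it satisfies the
required bound because $H$ is subadditive and continuous.

Finally, $\sum_i\nabla\varphi_i=0$ in $U$, the sum being locally finite. Summing
\eqref{piece}, we find
$$
E\hat u=\hat e+\hat p\qquad\text{in }\mathcal D'(U).
$$
All three functions vanish outside $\Omega$. So $\hat u\in LD(\Omega)$ and \eqref{single}
holds with $w=0$, that is, $(\hat u,\hat e,\hat p)\in\mathcal A_{reg}(0,\Gamma_0)$.
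\end{proof}

Section~\ref{sec:relax} needs only Theorem~\ref{thm:density}. For completeness we show
that the construction also gives the two density theorems of \cite{M} (Theorems~3.2
and~3.4 there) in their original form.

\begin{corollary}\label{cor:density}
For every $(u,e,p)\in\mathcal A(w,\Gamma_0)$ there are
$(u^k,e^k,p^k)\in\mathcal A_{reg}(w,\Gamma_0)$ such that $u^k\to u$ in $L^{n/(n-1)}$,
$e^k\to e$ in $L^2$, $p^k\wto p$ weakly$^*$ in $M_b(\Omega\cup\Gamma_0;\MD)$, and
$\|p^k\|_{L^1}\to|p|(\Omega\cup\Gamma_0)$. If $\Gamma_0=\partial\Omega$, one can take
$u^k-w$, $e^k-Ew$, and $p^k$ smooth and compactly supported in $\Omega$.
\end{corollary}

\begin{proof}
Let $w=0$. We use here the embedding $BD(\Omega)\subset L^{n/(n-1)}(\Omega;\R^n)$
\cite{T}. In Lemma~\ref{lem:corr} we have $\|v\|_{L^a}\leq\e\|\psi\|_{L^1}\|g\|_{L^a}$ for
every $a\geq1$, so the displacements in \eqref{choice}, and hence in
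Theorem~\ref{thm:density}, can be measured in $L^{n/(n-1)}$. Take $H=|\cdot|$ and
$\delta=1/k$. Then $\limsup_k\|p^k\|_{L^1}\leq|p|(U)$, and $p^k\to p$ in $\mathcal D'(U)$
by \eqref{single}. Thus $p^k\wto p$ weakly$^*$ in $M_b(U;\MD)$, and the norms converge by
lower semicontinuity. The weak$^*$ convergence passes to $\Omega\cup\Gamma_0$, which is
relatively closed in $U$ and carries all the measures.

If $\Gamma_0=\partial\Omega$, then $\overline\Omega$ is a compact subset of $U$ and only
finitely many pieces are nonzero. If $u\in L^a$ with $1\leq a<2$ and
$\frac1b=\frac1a-\frac1{2n}$, Young's inequality gives
$\|\psi_t*g\|_{L^b}\leq Ct^{-1/2}\|g\|_{L^a}$, and so $\hat u\in L^b$. After applying the
construction $n$ times, we may therefore assume that $u\in L^2$. Then no corrector is
needed: the finite sums
$$
\sum_iS_i(\varphi_iu),\qquad\sum_iS_i(\varphi_ie+\nabla\varphi_i\odot u),\qquad
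\sum_iS_i(\varphi_ip)
$$
form a triplet in $\mathcal A_{reg}(0,\partial\Omega)$ which is smooth and compactly
supported in $\Omega$. The first two tend to $u$ and $e$ in $L^2$ as the $\e_i$ tend to
$0$, and the third has $L^1$ norm at most $|p|(U)$. We conclude as before.
\end{proof}

\section{The Relaxation Result}\label{sec:relax}

Since $u$ and $e$ determine $p$, we follow \cite{M} and regard the energies as functions
of $(u,e)$.

\begin{definition}
The class $\mathcal B(w,\Gamma_0)$ consists of the pairs
$(u,e)\in BD(\Omega)\times L^2(\Omega;\Mn)$ with
$$
\Div u=\tr e\quad\text{in }\mathcal D'(\Omega),\qquad
(w-u)\cdot\nu=0\quad\text{on }\Gamma_0.
$$
The class $\mathcal B_{reg}(w,\Gamma_0)$ consists of those pairs for which, moreover,
$u\in LD(\Omega)$ and $u=w$ on $\Gamma_0$.
\end{definition}

These are exactly the pairs that can be completed to a triplet in
$\mathcal A(w,\Gamma_0)$ and in $\mathcal A_{reg}(w,\Gamma_0)$, respectively. The
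condition $(w-u)\cdot\nu=0$ is left implicit in \cite[Theorem~4.3]{M}. It says that
$(w-u)\odot\nu$ lies in the domain $\MD$ of $H$, and when it fails the boundary integral
in that statement has to be read as $+\infty$.

\begin{theorem}\label{thm:relax}
Let $\Omega$ be a bounded open set with Lipschitz boundary, let $\Gamma_0$ be relatively
open in $\partial\Omega$, and let $w$, $Q$, $H$ be as in Section~\ref{sec:prel}. On
$BD(\Omega)\times L^2(\Omega;\Mn)$ define
$$
\mathcal F(u,e):=\int_\Omega Q(e)\,dx+\int_\Omega H(Eu-e)\,dx
$$
for $(u,e)\in\mathcal B_{reg}(w,\Gamma_0)$, and
$$
\mathcal G(u,e):=\int_\Omega Q(e)\,dx+\HH\big((Eu-e)\mres\Omega\big)
+\int_{\Gamma_0}H\big((w-u)\odot\nu\big)\,d\HH^{n-1}
$$
for $(u,e)\in\mathcal B(w,\Gamma_0)$, both functionals being $+\infty$ elsewhere. Then
$\mathcal G$ is the lower semicontinuous envelope of $\mathcal F$ for the product of the
strong $L^1$ topology and the weak $L^2$ topology.
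\end{theorem}

\begin{proof}
Denote the envelope by $\overline{\mathcal F}$. Note that
$\mathcal G(u,e)=\int_\Omega Q(e)\,dx+\HH(p)$ whenever $(u,e,p)\in\mathcal A(w,\Gamma_0)$.

Since $\mathcal G\leq\mathcal F$, the inequality $\mathcal G\leq\overline{\mathcal F}$
follows once we know that each set $\{\mathcal G\leq c\}$ is closed. This set lies in the
product of $BD(\Omega)$ with a closed ball of $L^2$, which is closed and metrisable, so we
may argue with sequences. Let $(u^k,e^k)\to(u,e)$ with $\mathcal G(u^k,e^k)\leq c$, and let
$p^k$ be the corresponding plastic strains. By \eqref{growth}, a subsequence of $(p^k)$
converges weakly$^*$ in $M_b(U;\MD)$ to some $p$, which is concentrated on the relatively
closed set $\Omega\cup\Gamma_0$. Passing to the limit in \eqref{single} gives
$(u,e,p)\in\mathcal A(w,\Gamma_0)$. The lower semicontinuity of $\HH$ and of the convex
functional $\int_\Omega Q(e)\,dx$ yields $\mathcal G(u,e)\leq c$.

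Conversely, let $\mathcal G(u,e)<+\infty$, and let $p$ be such that
$(u,e,p)\in\mathcal A(w,\Gamma_0)$. Theorem~\ref{thm:density} with $\delta=1/k$ gives
$(u^k,e^k,p^k)\in\mathcal A_{reg}(w,\Gamma_0)$ with $u^k\to u$ in $L^1$, $e^k\to e$
strongly in $L^2$, and $\int_\Omega H(p^k)\,dx\leq\HH(p)+R/k$. Hence
$$
\overline{\mathcal F}(u,e)\leq\liminf_{k\to\infty}\mathcal F(u^k,e^k)
\leq\int_\Omega Q(e)\,dx+\HH(p)=\mathcal G(u,e).
$$
The two inequalities prove the theorem.
\end{proof}

\end{document}
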